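\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newenvironment{prf}{{\noindent \textbf{Proof:}\ }}{\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\sn}{\smallskip\noindent}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\an}[1]{\|#1\|_{\rm an}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{Spectral gap and strict comparison for $C^*$-algebras without rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that rapid decay is not needed in order to pass from a spectral gap to strict comparison.
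Let $A$ be a separable infinite dimensional unital $C^*$-algebra with a faithful tracial state whose GNS bimodule has a spectral gap.
Suppose that, on the $n$-th level of some filtration, the operator norm is at most $\exp(Kn/(\log^* n)^\nu)$ times the $2$-norm, where $\nu>1$ and $\log^*$ is the inverse of the tower function.
Then $A$ has strict comparison and is selfless.
This was known for polynomial bounds, and it is false for the bound $\exp(Kn)$.
As an application, we obtain strict comparison for the reduced twisted $C^*$-algebras of all non-inner amenable groups with such a bound.
\end{abstract}

\section{Introduction}

Strict comparison goes back to B. Blackadar \cite{Bla} and is the $C^*$-algebraic form of the comparison of projections in a $\rm II_1$-factor by their traces.
In \cite{Rob}, L. Robert introduced selfless $C^*$-probability spaces and proved that the tracial ones are simple and have a unique trace, stable rank one and strict comparison.
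It is a well known problem whether the reduced $C^*$-algebra of every $C^*$-simple group has strict comparison (see \cite[Problem XCI]{STW}).

\medskip

Much of the progress on this problem relies on the rapid decay property of U. Haagerup \cite{Haa} and P. Jolissaint \cite{Jol}, which turns estimates of traces into estimates of norms.
It was used in \cite{AGKP} to treat free groups, among others, and was formulated for filtered $C^*$-algebras in \cite{HKR}.
Subexponential versions of it were studied in \cite{KPT}.
For groups with suitable boundary actions, N. Ozawa \cite{Oza} showed that no decay assumption is required.

\medskip

Recently, T. Amrutam, D. Jekel and M. Wasilewski \cite{AJW} derived simplicity and uniqueness of the trace from a spectral gap for commutators, together with a growth condition weaker than rapid decay.
T. Amrutam, E. Chen and M. Wasilewski then proved that the same spectral gap gives selflessness if one does assume rapid decay \cite[Theorem 1.1]{ACW}.
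This is the closest result to ours.
It leaves open how much decay is really needed for comparison, between the polynomial bound of rapid decay and the exponential bound that every finitely generated group satisfies.

\medskip

Our aim is to answer this question up to a power of $\log^* n$ in the exponent.
We will show that the bound $\exp(Kn/(\log^* n)^\nu)$ with $\nu>1$ is sufficient, while $\exp(Kn)$ is not.
In particular, each of the bounds $\exp(n^\alpha)$ with $\alpha<1$, $\exp(n/\log n)$, $\exp(n/\log\log n)$, and so on, is sufficient.
This solves the problem in the first paragraph for non-inner amenable groups with such a bound.
We do not solve it for all $C^*$-simple groups, and we do not know whether every subexponential bound is sufficient.

\medskip

Section 2 contains the definitions and an interpolation inequality.
In Section 3, we turn the spectral gap into mixing estimates in the operator norm.
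In Section 4, we find below any non-zero positive element an infinite sequence of ``reserves'' of controlled complexity.

\medskip

Section 5 is the main part of the argument.
In \cite{ACW}, a single random element is used, and rapid decay shows that polynomials in it have no outlying spectrum.
Here we tolerate outlying spectrum.
We move most of it into a reserve and repeat the procedure on what is left.
The trace of the remainder decreases like the reciprocal of a tower of exponentials, while its complexity stays proportional to the logarithm of that tower.
This forces the remainder to vanish after finitely many steps.
Strict comparison and selflessness are deduced in Section 6, and Section 7 deals with groups and with the sharpness of the hypothesis.

\medskip

We fix some notation first.

\begin{ntn}
(1) $A$ is a separable infinite dimensional unital $C^*$-algebra and $\tau$ is a faithful tracial state on $A$.
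We denote by $M$ the von Neumann algebra generated by $A$ in the GNS representation of $\tau$, and we put $\|x\|_p:=\tau(|x|^p)^{1/p}$.

\sn (2) $x_+$ is the positive part of a self-adjoint element $x$.
For positive $a$ and $b$, we write $a\precsim b$ for Cuntz subequivalence, and $d_\tau(a):=\lim_n \tau(a^{1/n})$.
We say that $A$ has \emph{strict comparison by $\tau$} if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for all positive $a,b$ in the stabilisation of $A$.

\sn (3) $T_1:=e$ and $T_{k+1}:=\exp(T_k)$.
For $n\geq 1$, we denote by $\log^* n$ the least $k\geq 1$ with $n\leq T_k$.
\end{ntn}

\section{Definitions and first properties}

The two hypotheses of our theorem are the following.

\begin{defn}\label{def}
(a) $(A,\tau)$ has \emph{spectral gap} if there are a finite set $Q\subseteq A$ and a constant $K_0$ such that
$$\|a-\tau(a)1\|_2^2\ \leq\ K_0\sum_{x\in Q}\|xa-ax\|_2^2\qquad (a\in A).$$

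\sn (b) A \emph{filtration} of $A$ is a sequence $\BC 1=V_0\subseteq V_1\subseteq\cdots$ of self-adjoint subspaces with dense union such that $V_mV_n\subseteq V_{m+n}$.
We say that $(A,\tau)$ has \emph{mild decay} if there are a filtration and constants $K>0$ and $\nu>1$ such that
\begin{equation}\label{decay}
\|a\|\ \leq\ \exp\left(\frac{Kn}{(\log^* n)^\nu}\right)\|a\|_2\qquad (n\geq 1,\ a\in V_n).
\end{equation}
\end{defn}

Rapid decay means that \eqref{decay} holds with a polynomial in place of the exponential, and so it implies mild decay.
The inequality in (a) extends to $L^2(M)$, and it forces $M$ to be a $\rm II_1$-factor.

\begin{lem}\label{matrix}
If $(A,\tau)$ has spectral gap and mild decay, then so does $(M_l(A),{\rm tr}\otimes\tau)$ for every $l\geq 1$.
\end{lem}
\begin{prf}
Let $a=(a_{ij})$ and $a':=(\tau(a_{ij}))\in M_l(\BC)$.
The $2$-norm of $a-a'$ is controlled by the commutators of $a$ with $1\otimes Q$.
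That of $a'-{\rm tr}(a')1$ is controlled by the commutators of $a'$ with the matrix units, whose $2$-norms are at most those of the corresponding commutators of $a$.
For the decay, use the spaces $M_l(V_n)$ ($n\geq 1$) and the inequality $\|a\|^2\leq\sum\|a_{ij}\|^2$.
The extra factor $\sqrt l$ is absorbed by enlarging $K$, since $\inf_n n/(\log^*n)^\nu>0$.
\end{prf}

\emph{From now until the end of Section 5, we assume that $(A,\tau)$ has spectral gap and mild decay.}
It is convenient to replace degrees by a norm.
Set
$$\an{a}\ :=\ \inf\Big\{\sum_{n\geq 0}e^n\|a_n\|\ :\ a=\sum_{n\geq 0}a_n,\ a_n\in V_n\Big\},$$
and let $\CA$ be the set of elements for which this is finite.
Then $\CA$ is a dense $*$-subalgebra of $A$, and $\an{\cdot}$ is a submultiplicative $*$-invariant norm on it with $\an{1}=1$ and $\|\cdot\|\leq\an{\cdot}$.
Moreover, $e^{ix}\in\CA$ for every $x\in\bigcup_n V_n$.
Put
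$$\theta_k\ :=\ Kk^{-\nu}\qquad{\rm and}\qquad c_k\ :=\ KT_k+3\qquad (k\geq 1).$$

\begin{lem}\label{interp}
If $\theta_k\leq 1$, then $\|a\|\leq e^{c_k}\|a\|_2^{1-\theta_k}\an{a}^{\theta_k}$ for all $a\in\CA$.
\end{lem}
\begin{prf}
Considering the cases $n\leq T_k$ and $n>T_k$ separately, we see that $Kn/(\log^*n)^\nu\leq KT_k+\theta_kn$.
Let $a\neq 0$ and write $a=\sum a_n$ with $a_n\in V_n$ and $\sum e^n\|a_n\|\leq e\an{a}$.
Put $m:=\lceil\log(\an{a}/\|a\|_2)\rceil$.
Then $\sum_{n>m}\|a_n\|\leq\|a\|_2$, and so $\sum_{n\leq m}a_n\in V_m$ has $2$-norm at most $2\|a\|_2$.
Hence $\|a\|\leq 3e^{KT_k+\theta_km}\|a\|_2$, and the claim follows because $3e\leq e^3$.
\end{prf}

We will use the standard facts about Cuntz subequivalence without comment (see \cite[Section 2]{Ror}).
In particular, $a\precsim b$ if $0\leq a\leq b$ or $0\leq a\in\overline{bAb}$, and $a+b\precsim a\oplus b$, with equivalence when $ab=0$.
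Moreover, $a\precsim b$ if and only if $(a-\eta)_+\precsim b$ for all $\eta>0$, in which case each $(a-\eta)_+$ has the form $y^*by$.

\begin{lem}\label{order}
If $x$ is self-adjoint, $b$ and $c$ are positive and $x\leq b+c$, then $x_+\precsim b\oplus c$.
In particular, $x\leq y$ implies $x_+\precsim y_+$.
\end{lem}
\begin{prf}
We have $x_+^2=x_+^{1/2}xx_+^{1/2}\leq x_+^{1/2}(b+c)x_+^{1/2}$.
\end{prf}

\section{Mixing estimates}

The spectral gap survives if $Q$ is replaced by the real and imaginary parts of its elements, is rescaled, or is perturbed slightly in norm.
We may therefore assume that $Q$ consists of self-adjoint contractions $x_1,\dots,x_l\in\bigcup_nV_n$.
Let $v_1,\dots,v_r\in\CA$, where $r=4l$, be the list formed by the unitaries $e^{\pm ix_j}$ and $2l$ copies of $1$.
Define
$$\Phi(a)\ :=\ \frac1r\sum_{j=1}^r v_jav_j^*.$$
For $\alpha\in\{1,\dots,r\}^N$, put $U_\alpha:=v_{\alpha_1}\cdots v_{\alpha_N}$ and $u_\alpha:=r^{-N/2}U_\alpha$.
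Then
$$\Phi^N(a)\ =\ \sum_\alpha u_\alpha au_\alpha^*\ =\ \sum_\alpha u_\alpha^*au_\alpha .$$
Fix $B\geq 1$ with $e^B\geq\sqrt r\max_j\an{v_j}^2$, so that
$$\an{\Phi^N(a)}\leq e^{BN}\an{a},\qquad \an{U_\alpha}\leq e^{BN}\qquad{\rm and}\qquad\sum_\alpha\an{u_\alpha}\leq e^{BN}.$$

The map $\Phi$ and the following two estimates are also used in \cite{ACW}.
The second one rests on the known fact that a spectral gap passes to the coarse bimodule (cf. \cite{DI}).
We include the argument.

\begin{lem}\label{L2}
$\Phi$ extends to a positive contraction on the Hilbert space $L^2(M)$, and there is $\mu\in(0,1]$ such that the following hold for all $a\in A$ and $N\geq 1$.

\sn (a) $\|\Phi^N(a)-\tau(a)1\|_2\leq e^{-\mu N}\|a\|_2$.

\sn (b) $\sum_\alpha|\tau(au_\alpha)|^2\leq e^{-\mu N}\|a\|_2^2$.
\end{lem}
\begin{prf}
The list $(v_j)$ is closed under adjoints and half of its terms equal $1$, so $\Phi$ is a positive contraction.

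\sn (a) We have $\langle(1-\Phi)\xi,\xi\rangle=\frac1{2r}\sum_j\|v_j\xi-\xi v_j\|_2^2$.
As $|e^{is}-e^{it}|\geq|s-t|/2$ for $s,t\in[-1,1]$, the joint functional calculus of left and right multiplication by $x_j$ gives
$\|e^{ix_j}\xi-\xi e^{ix_j}\|_2\geq\frac12\|x_j\xi-\xi x_j\|_2$.
Thus $\Phi$ has norm less than $1$ on $L^2(M)\ominus\BC 1$.

\sn (b) Let $\Psi(X):=\frac1r\sum_jv_jXv_j^*$, which is a positive contraction on the Hilbert--Schmidt operators on $L^2(M)$.
If $P_\xi:=\langle\,\cdot\,,\xi\rangle\xi$, then the sum in (b) equals $\langle\Psi^N(P_1),P_{a^*}\rangle$.
So it is enough to show that $\|\Psi\|<1$.

Suppose that $\|\Psi\|=1$.
Then there are unit Hilbert--Schmidt operators $X_n$ that asymptotically commute with every $v_j$.
A limit point $\varphi$ of the states ${\rm Tr}(X_n^*\,\cdot\,X_n)$ on $\CL(L^2(M))$ is invariant under every ${\rm Ad}\,v_j$.
By Day's convexity argument, $\varphi|_M$ is a weak$^*$ limit of normal states $\tau(h_i\,\cdot\,)$ with $\|v_jh_iv_j^*-h_i\|_1\to 0$.
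The Powers--St{\o}rmer inequality and the spectral gap give $\|h_i^{1/2}-1\|_2\to 0$, and so $\varphi|_M=\tau$.
It follows that $|\varphi(xX)|,|\varphi(Xx)|\leq\|x\|_2\|X\|$ for $x\in M$.
Hence $\varphi$ is a hypertrace for the von Neumann algebra $P$ generated by the $v_j$.

By the spectral gap, $P'\cap M=\BC 1$.
As $M$ is infinite dimensional, $P$ is a $\rm II_1$-factor, and it is hyperfinite by Connes' theorem \cite{Con}.
It therefore contains unitaries of trace zero that almost commute in $2$-norm with all the $v_j$, which contradicts (a).
\end{prf}

Fix $k_0$ such that
\begin{equation}\label{k0}
\theta_k\ \leq\ \mu/(10B)\qquad(k\geq k_0).
\end{equation}
The idea behind parts (a) and (c) of the next result is taken from \cite{AJW}.

\begin{prop}\label{mix}
Let $k\geq k_0$ and $N\geq 1$.

\sn (a) $\|\Phi^N(a)-\tau(a)1\|\leq\exp(c_k+1-\mu N/2)\an{a}$ for all $a\in\CA$.

\sn (b) Let $y\in\CA$, $\sigma>0$ and $t\geq 0$ satisfy $\|y\|_2\leq\sigma$ and $\an{y}\leq e^{t+BN}\sigma$.
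If $\mu N/2\geq 2c_k+1+3\theta_kt$, then $\|\Phi^N(yy^*)\|\leq 2\sigma^2$.

\sn (c) $A$ is simple and $\tau$ is its only tracial state.
\end{prop}
\begin{prf}
Write $c=c_k$ and $\theta=\theta_k$.

\sn (a) The element in question has $2$-norm at most $e^{-\mu N}\an{a}$, and its norm in $\CA$ is at most $2e^{BN}\an{a}$.
Apply Lemma \ref{interp}, noting that $\theta(B+\mu)\leq\mu/2$.

\sn (b) Put $t':=t+BN$ and $z:=\Phi^N(yy^*)-\tau(yy^*)1$.
By Lemma \ref{interp}, $\|yy^*\|_2\leq\|y\|\|y\|_2\leq e^{c+\theta t'}\sigma^2$.
Therefore
$$\|z\|_2\leq e^{c+\theta t'-\mu N}\sigma^2\qquad{\rm and}\qquad\an{z}\leq e^{1+BN+2t'}\sigma^2.$$
Applying Lemma \ref{interp} again and using \eqref{k0}, we get
$$\|z\|\ \leq\ \exp\big(2c+1+3\theta t+\theta(4B+\mu)N-\mu N\big)\sigma^2\ \leq\ \sigma^2.$$

\sn (c) By (a) and density, $\Phi^N(a)\to\tau(a)1$ in norm for every $a\in A$.
The map $\Phi$ preserves every ideal and every trace, and $\tau$ is faithful.
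\end{prf}

\section{Splitting positive elements}

Below any non-zero positive element of $A$ there are infinitely many orthogonal non-zero positive elements.
In this section, we obtain a version of this fact with bounds in $\CA$.
Very crude bounds will do.
For $\Lambda\geq 2$, let
$$\mathcal W(\Lambda)\ :=\ \{w\in\CA:\ w=w^*,\ \|w\|\leq 1,\ \tau(w)\geq 1/\Lambda,\ \an{w}\leq e^\Lambda\}.$$

\begin{lem}\label{split}
There is $C\geq 1$ such that for any $\Lambda\geq 2$ and $w\in\mathcal W(\Lambda)$, one can find $w',w''\in\mathcal W(\Lambda^C)$ with $w'_+\oplus w''_+\precsim w_+$.
\end{lem}
\begin{prf}
Put $h:=w_+$, so that $\tau(h^2)\geq\Lambda^{-2}$.
Let $N$ be the least integer with $e^{-\mu N/2}\leq\Lambda^{-4}/4$.
Choose $\alpha\in\{1,\dots,r\}^N$ and $\zeta\in\{1,i\}$ uniformly and independently, and set
$$S\ :=\ (\zeta U_\alpha+\bar\zeta U_\alpha^*)/2\qquad{\rm and}\qquad x\ :=\ hSh.$$
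As $\BE\zeta^2=0$ and $\Phi$ is a positive operator on $L^2(M)$ fixing $1$,
$$\BE\,\tau(x^2)\ =\ \tfrac12\tau(h^2\Phi^N(h^2))\ \geq\ \tfrac12\tau(h^2)^2\ \geq\ \Lambda^{-4}/2.$$
By Lemma \ref{L2}(b), $\BE|\tau(x)|\leq\Lambda^{-4}/4$.
So we can fix $\alpha$ and $\zeta$ with $\tau(x^2)-|\tau(x)|\geq\Lambda^{-4}/4$.
Both $y':=(x^2+x)/2$ and $y'':=(x^2-x)/2$ then have trace at least $\Lambda^{-4}/8$.
Since $\|x\|\leq 1$, their positive parts are orthogonal and have sum at most $|x|$.
As $x^2\leq h^2$, we obtain $y'_+\oplus y''_+\precsim h$.

It remains to move $y'$ and $y''$ into $\CA$.
Put $\eta:=\Lambda^{-4}/96$ and $n:=\lceil\eta^{-2}\rceil$.
The Bernstein polynomial
$$f(s)\ :=\ \sum_{j=0}^n\Big(\frac{2j}n-1\Big)_+\binom nj\Big(\frac{1+s}2\Big)^j\Big(\frac{1-s}2\Big)^{n-j}$$
satisfies $0\leq f(s)\leq 1$ and $|f(s)-s_+|\leq n^{-1/2}\leq\eta$ on $[-1,1]$.
Moreover, $\an{f(w)}\leq(1+e^\Lambda)^n$.
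The contraction $\tilde x:=f(w)Sf(w)$ is within $2\eta$ of $x$.
Hence $(\tilde x^2+\tilde x)/2$ and $(\tilde x^2-\tilde x)/2$ are within $3\eta$ of $y'$ and $y''$ respectively.
Set
$$w'\ :=\ \tfrac14(\tilde x^2+\tilde x-6\eta)\qquad{\rm and}\qquad w''\ :=\ \tfrac14(\tilde x^2-\tilde x-6\eta).$$
These are self-adjoint contractions of trace at least $\Lambda^{-4}/32$, and their norms in $\CA$ are at most $(1+e^\Lambda)^{4n}e^{2BN}$.
Since $n=O(\Lambda^8)$ and $N=O(\log\Lambda)$, they lie in $\mathcal W(\Lambda^C)$ for some $C$ independent of $\Lambda$ and $w$.
Finally, $w'\leq y'/2$ and $w''\leq y''/2$, so Lemma \ref{order} applies.
\end{prf}

\begin{prop}\label{reserve}
For any non-zero $b\in A_+$, there are $R\geq 1$ and self-adjoint elements $w_1,w_2,\dots$ of $\CA$ such that, for all $s\geq 1$,
$$\tau(w_s)=2,\qquad\|w_s\|\leq\exp(Rs^R),\qquad\log\an{w_s}\leq\exp(Rs^R)$$
and $(w_1)_+\oplus\cdots\oplus(w_s)_+\precsim b$.
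\end{prop}
\begin{prf}
We may assume that $\|b\|=1$.
Take $0<\eta<\tau(b)/2$ and a self-adjoint $h\in\CA$ with $\|h-b\|<\eta$.
Then $w:=(h-\eta)/2$ belongs to $\mathcal W(\Lambda_0)$ for some $\Lambda_0\geq2$, and $w_+\precsim b$.

Starting from $w$ and applying Lemma \ref{split} repeatedly, we attach an element of $\mathcal W(\Lambda_0^{C^j})$ to each vertex at depth $j$ of the rooted binary tree.
For any finite set of pairwise incomparable vertices, the direct sum of the corresponding positive parts is Cuntz below $b$.

Let the $s$-th vertex be the word consisting of $\lfloor\log_2s\rfloor$ zeros followed by the binary expansion of $s$.
These vertices are pairwise incomparable, and the depth of the $s$-th one is at most $2\log_2s+1$.
The element attached to it thus lies in $\mathcal W(\Lambda_s)$, where $\log\Lambda_s$ is bounded by a polynomial in $s$.
Let $w_s$ be its multiple of trace $2$.
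Then $\|w_s\|\leq 2\Lambda_s$ and $\an{w_s}\leq 2\Lambda_se^{\Lambda_s}$.
\end{prf}

\section{Absorbing elements of small trace}

\begin{defn}
Let $g\in\mathbb R$ and $t\geq 0$.
A self-adjoint element $F\in\CA$ is \emph{of type $(g,t)$} if
$$\|F\|_2\leq e^{-g}\qquad{\rm and}\qquad\an{F}\leq e^{t-g}.$$
The \emph{excess} of $F$ is $\ex(F):=(F^2-1)_+$.
\end{defn}

By Lemma \ref{interp}, an element of type $(g,t)$ satisfies
\begin{equation}\label{normF}
\|F\|\ \leq\ \exp(c_k+\theta_kt-g)\qquad(k\geq k_0).
\end{equation}
Its excess thus vanishes if $t/g$ is bounded and $g$ is large enough.

Recall the noncommutative Khintchine inequality of F. Lust-Piquard (see \cite{LP} and \cite[Section 9.8]{Pis}).
There is a universal constant $\kappa_0$ such that, for $2\leq q<\infty$, any finite family $(x_\alpha)$ in $M$ and independent random signs $(\epsilon_\alpha)$,
\begin{equation}\label{khin}
\Big(\BE\Big\|\sum_\alpha\epsilon_\alpha x_\alpha\Big\|_q^q\Big)^{1/q}\leq\kappa_0\sqrt q\,
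\max\Big\{\Big\|\Big(\sum_\alpha x_\alpha^*x_\alpha\Big)^{1/2}\Big\|_q,\ \Big\|\Big(\sum_\alpha x_\alpha x_\alpha^*\Big)^{1/2}\Big\|_q\Big\}.
\end{equation}

The use of random linear combinations to compare elements goes back to U. Haagerup and S. Thorbj{\o}rnsen \cite{HT}, and Gaussian combinations of the $u_\alpha$ appear in \cite{ACW}.
In the following lemma, one reserve is spent in order to roughly double $g$.
The point is that the ratio of the $p$-norm to $e^{-g}$ is not squared in the process.

\begin{lem}\label{step}
There is a universal constant $\kappa\geq 1$ with the following property.
Let $k\geq k_0$ and $2\leq p<\infty$, let $F$ be of type $(g,t)$, and let $w\in\CA$ be self-adjoint with $\tau(w)=2$.
Put $C_1:=12B/\mu$ and
$$g':=2g-\log(\kappa\|w\|),\qquad t':=2t+C_1(c_k+\theta_kt+\log\an{w}).$$
Then there is $Y$ of type $(g',t')$ such that
$$\ex(F)\precsim w_+\oplus\ex(Y)\qquad{\rm and}\qquad e^{g'}\|Y\|_p\leq p\,e^g\|F\|_p.$$
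\end{lem}
\begin{prf}
Put $\sigma:=e^{-g}$ and $\omega:=\log\an{w}>0$, and let
$$N\ :=\ \lceil(2/\mu)(2c_k+1+3\theta_kt+\omega)\rceil .$$
By Proposition \ref{mix}(a) and (b), we have $\Phi^N(w)\geq 1$ and $\Phi^N(F^2)\leq 2\sigma^2$.
Let $G:=\sum_\alpha\epsilon_\alpha u_\alpha$, where $\alpha$ runs over $\{1,\dots,r\}^N$, and define
$$Y\ :=\ F\big(\Phi^N(w)-G^*wG\big)F\ =\ -\sum_{\alpha\neq\beta}\epsilon_\alpha\epsilon_\beta\,Fu_\alpha^*wu_\beta F.$$
For every choice of signs, $Y$ is self-adjoint and
$$F^2-1\ \leq\ F\Phi^N(w)F-1\ =\ FG^*wGF+Y-1\ \leq\ FG^*w_+GF+\ex(Y).$$
So $\ex(F)\precsim w_+\oplus\ex(Y)$ by Lemma \ref{order}.
Since $N\leq(2/\mu)(3c_k+3\theta_kt+\omega)$, we also have
$$\an{Y}\ \leq\ e^{2BN+\omega+2t}\sigma^2\ \leq\ e^{t'-g'}.$$

We claim that there is a universal constant $\kappa_1$ such that
\begin{equation}\label{moment}
(\BE\|Y\|_q^q)^{1/q}\ \leq\ \kappa_1\,q\,\|w\|\,\sigma\,\|F\|_q\qquad(2\leq q<\infty).
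\end{equation}
Let $G'=\sum_\beta\epsilon'_\beta u_\beta$ be an independent copy of $G$.
We first apply the usual decoupling argument.
If $I$ is a uniformly random set of indices, then the sum over $\alpha\neq\beta$ is four times the average over $I$ of the sum over $\alpha\in I$, $\beta\notin I$.
For fixed $I$, replacing $\epsilon_\beta$ by $\epsilon'_\beta$ does not change the distribution of the latter sum, and turns it into a conditional expectation of $FG^*wG'F$.
By Jensen's inequality,
\begin{equation}\label{dec}
(\BE\|Y\|_q^q)^{1/q}\ \leq\ 4\,(\BE\|FG^*y\|_q^q)^{1/q},\qquad{\rm where}\quad y:=wG'F.
\end{equation}

Fix $G'$ and put $\rho:=\|y\|_2+\|w\|\sigma\geq\sigma$.
Then $\an{y}\leq e^{t+\omega+BN}\rho$.
As $3\theta_k\leq 1$, Proposition \ref{mix}(b) applies with $t+\omega$ in place of $t$ and gives $\Phi^N(yy^*)\leq 2\rho^2$.
For $x_\alpha:=Fu_\alpha^*y$, we therefore have
$$\sum_\alpha x_\alpha^*x_\alpha=y^*\Phi^N(F^2)y\leq 2\sigma^2y^*y,\qquad
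\sum_\alpha x_\alpha x_\alpha^*=F\Phi^N(yy^*)F\leq 2\rho^2F^2.$$
By \eqref{khin},
\begin{equation}\label{cond}
(\BE_G\|FG^*y\|_q^q)^{1/q}\ \leq\ \kappa_0\sqrt{2q}\,\big(\sigma\|y\|_q+\rho\|F\|_q\big).
\end{equation}

Now we average over $G'$.
Apply \eqref{khin} to the elements $u_\beta F$.
The two sums that occur are $F^2$ and $\Phi^N(F^2)$, and $\Phi$ is contractive on $L^{q/2}(M)$.
This gives $(\BE\|y\|_q^q)^{1/q}\leq\kappa_0\sqrt q\,\|w\|\|F\|_q$.
Since $\sum_\beta\|u_\beta F\|_2^2\leq\sigma^2$, the classical Khintchine inequality in Hilbert space gives $(\BE\rho^q)^{1/q}\leq 2\sqrt q\,\|w\|\sigma$.
Together with \eqref{dec} and \eqref{cond}, these bounds prove \eqref{moment}.

By Markov's inequality, $\|Y\|_q$ exceeds twice the right hand side of \eqref{moment} with probability at most $1/4$.
Hence there are signs for which this happens neither for $q=2$ nor for $q=p$.
Take these signs and $\kappa:=\max\{1,4\kappa_1\}$.
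\end{prf}

After a few applications of Lemma \ref{step}, the $p$-norm is small for a very large $p$.
We can then raise the element to the power $p/2$.
This multiplies $g$ by about $p/2$ and costs no reserve, since the Cuntz class of the excess is unchanged.
The resulting acceleration resembles the one behind parallel load balancing in about $\log^*n$ rounds \cite{LW}.

\begin{thm}\label{absorb}
For any non-zero $b\in A_+$, there is $\delta>0$ such that $(a-1)_+\precsim b$ for all $a\in A_+$ with $\tau(a)<\delta$.
\end{thm}
\begin{prf}
Let $R$ and $(w_s)$ be given by Proposition \ref{reserve}.
The function
$$\ell(s)\ :=\ \sum_{i\geq 1}2^{-i}\log(\kappa\|w_{s+i}\|)\qquad(s\geq 0)$$
is bounded by a polynomial in $s$.
So we can choose $k_1\geq\max\{k_0,2\}$ such that
\begin{equation}\label{k1}
T_k\geq(K+7)k^2\quad(k\geq k_1)\qquad{\rm and}\qquad\ell(s)\leq 2^{s/2}T_{k_1}\quad(s\geq 0).
\end{equation}
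Put $g_{k_1}:=T_{k_1}^2$ and $\delta:=\exp(-2g_{k_1})$.

It suffices to show that $\ex(F)\precsim b$ for every self-adjoint $F\in\CA$ with $\|F\|_2^2<\delta$.
Indeed, if $\tau(a)<\delta$ and $\eta>0$, then approximating $a^{1/2}$ gives such an $F$ with $a-\eta\leq F^2$.
In that case $(a-1-\eta)_+\precsim\ex(F)$ by Lemma \ref{order}.

Fix such an $F$.
For $k\geq k_1$, we will construct an element $F_k$ of type $(g_k,t_k)$ and an integer $s_k\geq 0$ such that
\begin{equation}\label{inv}
t_k\geq g_k,\qquad g_k\geq T_k^2,\qquad g_k\geq 2^{s_k}g_{k_1}
\end{equation}
and
\begin{equation}\label{inv2}
\ex(F)\ \precsim\ (w_1)_+\oplus\cdots\oplus(w_{s_k})_+\oplus\ex(F_k).
\end{equation}
We start with $F_{k_1}:=F$, $s_{k_1}:=0$ and any sufficiently large $t_{k_1}$.

\sn \emph{Step 1: from $k$ to $k+1$.}
Write $g=g_k$, $t=t_k$ and $\gamma:=\sqrt g$.
By \eqref{k1} and \eqref{inv},
$$\ell(s_k)\leq\gamma,\qquad c_k\leq(K+3)\gamma\qquad{\rm and}\qquad(K+7)\gamma\leq g/k^2.$$
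Put
$$m=m_k:=\lceil\log_2(k^2t/g)\rceil,\qquad p:=2\lceil e^{2\gamma}\rceil,\qquad s_{k+1}:=s_k+m.$$
Then $t\leq 2^mg/k^2$ and $\log p\leq 3\gamma$.

Apply Lemma \ref{step} $m$ times in succession, starting from $F_k$, with the fixed parameters $k$ and $p$ and with the reserves $w_{s_k+1},\dots,w_{s_{k+1}}$.
We obtain an element $Z$ of type $(\hat g,\hat t)$, where
$$\hat g\ \geq\ 2^m(g-\ell(s_k))\ \geq\ 2^m(g-\gamma)$$
and, with $\Omega_k:=\exp(Rs_{k+1}^R)$,
\begin{equation}\label{that}
2^mt\ \leq\ \hat t\ \leq\ (2+C_1\theta_k)^m\big(t+C_1(c_k+\Omega_k)\big).
\end{equation}
By Lemma \ref{step} and \eqref{normF}, we have $e^{\hat g}\|Z\|_p\leq p^me^g\|F_k\|\leq p^me^{c_k+t}$.
Moreover,
$$\hat g-m\log p-c_k-t\ \geq\ 2^m\big(g-(K+7)\gamma-g/k^2\big)\ \geq\ h,$$
where $h:=2^mg(1-2/k^2)$.
Thus $\|Z\|_p\leq e^{-h}$ and $\hat g\geq h$.

Define
$$F_{k+1}:=Z^{p/2},\qquad g_{k+1}:=ph/2,\qquad t_{k+1}:=p\hat t/2.$$
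Then $\|F_{k+1}\|_2=\|Z\|_p^{p/2}\leq e^{-g_{k+1}}$ and $\an{F_{k+1}}\leq e^{p(\hat t-\hat g)/2}$, so $F_{k+1}$ is of type $(g_{k+1},t_{k+1})$.
As $p$ is even, $\ex(F_{k+1})=(Z^p-1)_+$ is Cuntz equivalent to $\ex(Z)$.
This gives \eqref{inv2} for $k+1$.
Finally, $\hat t\geq h$ and $g_{k+1}\geq 2^{m-1}e^{2\gamma}g$, where $e^{2\gamma}\geq T_{k+1}^2$.
This gives \eqref{inv} for $k+1$.

\sn \emph{Step 2: the ratios $t_k/g_k$ are bounded.}
Put $d_k:=\log(t_k/g_k)\geq 0$.
Then $m_k\leq 2d_k+4\log k+1$, and \eqref{that} yields
\begin{equation}\label{rec}
d_{k+1}\ \leq\ d_k+\frac4{k^2}+C_1\theta_km_k+\log\Big(1+\frac{C_1(c_k+\Omega_k)}{g_k}\Big).
\end{equation}

We first use this inequality crudely.
Let $z_k:=d_k+s_k+k\geq 2$.
Then $m_k\leq 5z_k$ and $s_{k+1}\leq 6z_k$, and the last term of \eqref{rec} is at most $\log(1+C_1(K+4))+R(6z_k)^R$.
Hence $z_{k+1}\leq z_k^{C_2}$ for a constant $C_2$ independent of $k$.
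It follows that $\Omega_k\leq\exp\exp\exp(C_3k)$ for a constant $C_3$, which may depend on $F$.
In particular, $\Omega_k\leq T_k$ for all large $k$.

As $g_k\geq T_k^2$, the last term of \eqref{rec} is therefore at most $1/k^2$ for all large $k$.
For these $k$,
$$d_{k+1}\ \leq\ (1+2C_1\theta_k)\,d_k+C_1\theta_k(4\log k+1)+5/k^2.$$
Since $\nu>1$, the series $\sum_k\theta_k\log k$ converges, and so $\sup_kd_k<\infty$.

\sn \emph{Step 3: termination.}
By \eqref{normF},
$$\|F_k\|\ \leq\ \exp\Big(g_k\Big(\frac{c_k}{g_k}+\theta_ke^{d_k}-1\Big)\Big).$$
Both $c_k/g_k$ and $\theta_ke^{d_k}$ tend to zero.
Thus $\|F_k\|\leq 1$ for some $k$, that is, $\ex(F_k)=0$.
Now \eqref{inv2} and Proposition \ref{reserve} give $\ex(F)\precsim b$.
\end{prf}

\section{Strict comparison and selflessness}

Comparison always holds in $M$, and hence it holds in $A$ up to an error of small trace.
Theorem \ref{absorb} removes this error.

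\begin{thm}\label{main}
If $(A,\tau)$ has spectral gap and mild decay, then $A$ is simple, $\tau$ is its only tracial state, and $A$ has strict comparison by $\tau$.
\end{thm}
\begin{prf}
The first two assertions are Proposition \ref{mix}(c).
If $a$ is a positive element of the stabilisation and $\eta>0$, then $(a-\eta)_+$ is Cuntz equivalent to an element of some $M_l(A)$, and $d_\tau((a-\eta)_+)$ increases to $d_\tau(a)$ as $\eta\to 0$.
By Lemma \ref{matrix}, it is therefore enough to consider $a,b\in A_+$ with $d_\tau(a)<d_\tau(b)$.

We first set aside a small part of $b$.
In Proposition \ref{reserve}, each $(w_s)_+$ is non-zero and $\sum_sd_\tau((w_s)_+)\leq 1$.
Take $s$ large, and write a non-zero element $((w_s)_+-\eta)_+$ as $y^*by$.
Normalising $b^{1/2}yy^*b^{1/2}$, we obtain a positive $h\in\overline{bAb}$ with $\|h\|=1$ and $d_\tau(h)<d_\tau(b)-d_\tau(a)$.
Put
$$b_0\ :=\ (1-2h)_+\,b\,(1-2h)_+\qquad{\rm and}\qquad b_1\ :=\ (2h-1)_+\ \neq\ 0.$$
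These are orthogonal elements of $\overline{bAb}$, so $b_0\oplus b_1\precsim b$.
Let $q\in M$ be the support projection of $b$ minus that of $h$.
Then $qb_0q=qbq$ has support $q$, and so $d_\tau(b_0)\geq\tau(q)>d_\tau(a)$.
Let $\delta$ be given by Theorem \ref{absorb} for $b_1$.

Let $\eta>0$, and let $f:[0,\infty)\to[0,2]$ be continuous with $f(0)=0$ and $f=2$ on $[\eta,\infty)$.
Some spectral projection of $b_0$ bounded away from zero has trace larger than $d_\tau(a)$.
Since $M$ is a factor, $f(a)=z^*b_0z$ for some $z\in M$.
By Kaplansky's density theorem, there is $x\in A$ such that $a_1:=|f(a)-x^*b_0x|$ has trace less than $\delta$.
As $f(a)-1\leq x^*b_0x+(a_1-1)_+$, Lemma \ref{order} and Theorem \ref{absorb} give
$$(a-\eta)_+\ \precsim\ (f(a)-1)_+\ \precsim\ b_0\oplus(a_1-1)_+\ \precsim\ b_0\oplus b_1\ \precsim\ b.$$
Since $\eta$ was arbitrary, $a\precsim b$.
\end{prf}

Recall that $(A,\tau)$ is \emph{selfless} if the diagonal embedding of $A$ into a norm ultrapower extends to a trace preserving embedding of the reduced free product $(A,\tau)*(A,\tau)$.
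Robert has recently proved that an infinite dimensional simple unital $C^*$-algebra with a unique tracial state, and with strict comparison by that state, is selfless.
We quote this from \cite[Section 1]{ACW}, where it is cited as Theorem 1.1 of reference 47.
A selfless tracial $C^*$-algebra has stable rank one by \cite[Theorem 3.1]{Rob}.
These two results give the following corollary.

\begin{cor}\label{selfless}
If $(A,\tau)$ has spectral gap and mild decay, then it is selfless and $A$ has stable rank one.
\end{cor}

\begin{rem}
(a) Suppose that $A$ is generated by a finite set $Q$ of self-adjoint elements, and that $V_n$ consists of the polynomials in $Q$ of degree at most $n$.
Then Corollary \ref{selfless} is \cite[Theorem 1.1]{ACW} with the polynomial bound replaced by \eqref{decay}.

\sn (b) The factor $(\log^*n)^\nu$ comes from the need for $\sum_k\theta_k\log k<\infty$ in Step 2 of the proof of Theorem \ref{absorb}.
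The argument does not cover an arbitrary bound of the form $e^{o(n)}$.
\end{rem}

\section{Some examples and applications}

A non-trivial countable group $G$ is \emph{non-inner amenable} if its conjugation representation on $\ell^2(G\setminus\{e\})$ has no almost invariant vectors (see \cite{Eff}).
Such a group is infinite.
We say that $G$ has \emph{mild decay} if there are a length function on $G$ and constants $K>0$ and $\nu>1$ such that
$$\|\lambda(f)\|\ \leq\ \exp\big(Kn/(\log^*n)^\nu\big)\|f\|_2$$
for every $n\geq1$ and every finitely supported $f$ vanishing outside the ball of radius $n$.
The length function need not be proper.

\begin{cor}\label{group}
Let $G$ be a non-inner amenable countable group with mild decay.
For every normalised circle valued $2$-cocycle $\sigma$, the algebra $C^*_r(G,\sigma)$ has strict comparison by its canonical trace, is selfless and has stable rank one.
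\end{cor}
\begin{prf}
For $n\geq 1$, let $V_n$ be the span of the unitaries $\lambda_\sigma(g)$ with $g$ of length at most $n$.
Since $\|\lambda_\sigma(f)\|\leq\|\lambda(|f|)\|$, the algebra has mild decay.
Conjugation by $\lambda_\sigma(s)$ permutes the Fourier coefficients up to scalars of modulus one, and so
$$\|\lambda_\sigma(s)\lambda_\sigma(f)-\lambda_\sigma(f)\lambda_\sigma(s)\|_2^2\ \geq\ \sum_{g\neq e}\big(|f(s^{-1}gs)|-|f(g)|\big)^2 .$$
Non-inner amenability now gives the spectral gap.
Apply Theorem \ref{main} and Corollary \ref{selfless}.
\end{prf}

Spectral gaps also arise from rigidity.
If $A$ has strong property $(T)$ in the sense of \cite{LN}, then by \cite[Lemma 3.3(a) and Theorem 3.4(a)]{LN} there are a finite set $Q\subseteq A$ and $c>0$ such that $\sum_{x\in Q}\|x\xi-\xi x\|^2\geq c\|\xi\|^2$ whenever $\xi$ is a vector in a Hilbert $A$-bimodule orthogonal to the central vectors.
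If $M$ is a factor, the central vectors of $L^2(M)$ are the scalars.
This proves the following.

\begin{cor}
If $A$ has strong property $(T)$, $M$ is a factor and $(A,\tau)$ has mild decay, then $(A,\tau)$ is selfless.
\end{cor}

We close with two examples.
The first shows that our hypothesis is strictly weaker than rapid decay, even in the presence of a spectral gap.
The second shows that the denominator in \eqref{decay} cannot be dropped.

\begin{eg}
By \cite{BE}, there is a finitely generated group $H$ whose growth function $\beta$ is equivalent to $\exp(n/\log\log n)$.
The free product $G=H*\mathbb Z$ is non-inner amenable \cite{BH}.
It contains an amenable subgroup of superpolynomial growth, so it has rapid decay for no length function \cite{Jol}.

Let $f$ be supported on words with $d$ syllables and word length at most $n$.
The Khintchine inequality of Ricard and Xu \cite{RX} bounds $\|\lambda(f)\|$ by $2d+1$ times the largest norm of the matrices obtained by cutting these words between two syllables or at one syllable.
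Those of the first kind are scalar matrices of norm at most $\|f\|_2$.
Those of the second kind have the form $\sum_hX_h\otimes\lambda(h)$, where $h$ runs over a ball of radius $n$ in one free factor and $\sum_h\|X_h\|^2\leq\|f\|_2^2$.
Thus
$$\|\lambda(f)\|\ \leq\ (2d+1)\max\{\beta(n),2n+1\}^{1/2}\|f\|_2,$$
and summing over $d\leq n$ shows that $G$ has mild decay.
(Selflessness for this particular group is also covered by \cite{Oza}.)
\end{eg}

\begin{eg}
The group $G=\mathbb Z^3\rtimes{\rm SL}_3(\mathbb Z)$ is ICC and has property $(T)$, so it is non-inner amenable and $C^*_r(G)$ has spectral gap.
As for any finitely generated group, the Cauchy--Schwarz inequality gives $\|\lambda(f)\|\leq e^{Kn}\|f\|_2$ on the ball of radius $n$.
However, $C^*_r(G)$ is not simple, because $\mathbb Z^3$ is an amenable normal subgroup.
If $b$ is a non-zero positive element of a proper ideal, then a direct sum of many copies of $b$ has $d_\tau>1$ but does not dominate the unit.
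Hence strict comparison by the canonical trace fails.
\end{eg}

\begin{thebibliography}{99}

\bibitem{ACW} T. Amrutam, E. Chen and M. Wasilewski, Spectral gap, rapid decay, and selflessness, preprint (2026), arXiv:2612.23190.

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, Strict comparison in reduced group $C^*$-algebras, Invent. Math. 242 (2025).

\bibitem{AJW} T. Amrutam, D. Jekel and M. Wasilewski, Simplicity of $q$-Gaussian $C^*$-algebras (2026).

\bibitem{BE} L. Bartholdi and A. Erschler, Groups of given intermediate word growth, Ann. Inst. Fourier 64 (2014), 2003--2036.

\bibitem{BH} E. B\'edos and P. de la Harpe, Moyennabilit\'e int\'erieure des groupes: d\'efinitions et exemples, Enseign. Math. 32 (1986), 139--157.

\bibitem{Bla} B. Blackadar, Comparison theory for simple $C^*$-algebras, in \emph{Operator algebras and applications, Vol. 1}, London Math. Soc. Lecture Note Ser. 135 (1988), 21--54.

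\bibitem{Con} A. Connes, Classification of injective factors, Ann. of Math. 104 (1976), 73--115.

\bibitem{DI} Y. Dabrowski and A. Ioana, Unbounded derivations, free dilations, and indecomposability results for $\rm II_1$ factors, Trans. Amer. Math. Soc. 368 (2016), 4525--4560.

\bibitem{Eff} E.G. Effros, Property $\Gamma$ and inner amenability, Proc. Amer. Math. Soc. 47 (1975), 483--486.

\bibitem{Haa} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, Invent. Math. 50 (1979), 279--293.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, Doc. Math. 4 (1999), 341--450.

\bibitem{HKR} B. Hayes, S. Kunnawalkam Elayavalli and L. Robert, Selfless reduced free product $C^*$-algebras, preprint (2025).

\bibitem{Jol} P. Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, Trans. Amer. Math. Soc. 317 (1990), 167--196.

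\bibitem{KPT} S. Kunnawalkam Elayavalli, G. Patchell and L. Teryoshin, Some remarks on decay in countable groups and amalgamated free products, preprint (2025).

\bibitem{LW} C. Lenzen and R. Wattenhofer, Tight bounds for parallel randomized load balancing, Proc. 43rd ACM Symposium on Theory of Computing (2011), 11--20.

\bibitem{LN} C.-W. Leung and C.-K. Ng, Property $(T)$ and strong property $(T)$ for unital $C^*$-algebras, J. Funct. Anal. 256 (2009), 3055--3070.

\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, C. R. Acad. Sci. Paris 303 (1986), 289--292.

\bibitem{Oza} N. Ozawa, Proximality and selflessness for group $C^*$-algebras, preprint (2025).

\bibitem{Pis} G. Pisier, \emph{Introduction to operator space theory}, London Math. Soc. Lecture Note Ser. 294, Cambridge University Press (2003).

\bibitem{RX} \'E. Ricard and Q. Xu, Khintchine type inequalities for reduced free products and applications, J. Reine Angew. Math. 599 (2006), 27--59.

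\bibitem{Rob} L. Robert, Selfless $C^*$-algebras, Adv. Math. 478 (2025).

\bibitem{Ror} M. R{\o}rdam, On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II, J. Funct. Anal. 107 (1992), 255--269.

\bibitem{STW} C. Schafhauser, A. Tikuisis and S. White, Nuclear $C^*$-algebras: 99 problems, preprint (2025).

\end{thebibliography}
\end{document}
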